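# Dissipation-driven long-range order in two-dimensional Josephson arrays at arbitrary quantum coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Ohmic dissipation orders a square Josephson junction array however large its charging energy is. If the shunt resistance is below $h/2e^2$ and the islands have a nonzero self capacitance, the array has long-range phase order at zero temperature for every value of the quantum coupling. At low temperature $T$ it stays coherent over distances of at least $\exp(\mathrm{const}/T)$. The existence of this order has so far rested on variational, perturbative and Monte Carlo evidence. The proof compares each junction with an auxiliary one that has an exactly conserved current. It also gives order at nonzero temperature in cubic arrays, and localization of a single junction for all shunt resistances below $h/4e^2$.

---

An environment can suppress the quantum fluctuations of a macroscopic variable [1], and so order a system that would be disordered in isolation. Josephson junction arrays (JJA) are a natural setting for this effect [2]. Their charging energy disorders the phases of the islands, their shunt resistors oppose it, and both can be set in fabrication. Dissipation-driven superconductor-normal transitions have been observed in such arrays [3,4].

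For the square lattice, variational and renormalization-group (RG) arguments [5] predict a critical dissipation strength $\gamma_{\rm C}=1/2$, above which no charging energy destroys superconductivity. Capriotti *et al.* [6] tested this by path-integral Monte Carlo and found agreement for quantum couplings up to $g=10$. Tewari, Toner and Chakravarty [7] carried the RG to third order in the Josephson energy. They found a stable normal ("floating") phase at large $g$ for $\gamma<1/2$, and a runaway flow for $\gamma>1/2$. A runaway flow does not identify the resulting phase: in related dissipative models it ends at an intermediate fixed point [8].

Nonperturbative results cover other cases. Ground-state order has been proved for undamped rotors at small quantum coupling [9]. For a single junction, the Schmid transition [10] is supported by integrability [11] and by large simulations [12]. Proofs exist for the related discrete Gaussian chain, far from its transition [13]. We know of no proof that dissipation orders an array at arbitrary quantum coupling.

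In this paper we give such a proof, in the whole range $\gamma>1/2$ and for the full action simulated in Ref. [6].

The array has Josephson energy $E_{\rm J}$, junction capacitance $C_{\rm J}$, self capacitance $\eta C_{\rm J}$ and shunt resistance $R_{\rm S}$. As in Ref. [6] we set $g^2=2e^2/(C_{\rm J}E_{\rm J})$, $t=1/\beta=T/E_{\rm J}$ and $\gamma=R_{\rm Q}/R_{\rm S}$, with $R_{\rm Q}=h/4e^2$. The phase of island $\mathbf i$ is a real periodic path $\varphi_{\mathbf i}(u)=\sum_n\varphi_{\mathbf in}e^{i\omega_nu}$, where $\omega_n=2\pi n/\beta$ and $\varphi_{\mathbf i0}$ is an angle. Writing $\theta=\varphi_{\mathbf i}-\varphi_{\mathbf j}$ on each bond, the action is

$$
S=\sum_{n\ge1}n\Big[\Big(\gamma+\frac{\pi\omega_n}{g^2}\Big)\sum_{\rm bonds}|\theta_n|^2+\frac{\eta\pi\omega_n}{g^2}\sum_{\mathbf i}|\varphi_{\mathbf in}|^2\Big]-\sum_{\rm bonds}\int_0^\beta\!\cos\theta\,du .\tag{1}
$$

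Below, $a\lesssim b$ means $a\le Kb$ with $K$ depending only on $\gamma$, $g$ and $\eta$. No constant depends on the temperature.

Our main result concerns periodic $L\times L$ arrays, with $L\to\infty$ through even values. *Let $\gamma>1/2$, $0<g<\infty$ and $\eta>0$. Then the pure-quantum spread of a bond phase is bounded uniformly in temperature,*

$$
\Delta_\varphi^2=\big\langle[\theta(u)-\theta_0]^2\big\rangle\lesssim1 .\tag{2}
$$

*Moreover, there is $m=m(\gamma,g,\eta)>0$ such that, for every $t>0$ and every square block $Q_R$ of side $R\ge2$,*

$$
\liminf_{L\to\infty}\Big\langle\Big|\frac1{R^2}\sum_{\mathbf i\in Q_R}e^{i\varphi_{\mathbf i}(0)}\Big|^2\Big\rangle\ \ge\ m^2-K_0\,t\ln R ,\tag{3}
$$

*where $K_0$ is a numerical constant.* Letting $t\to0$ and then $R\to\infty$ in Eq. (3) gives long-range order.

The central estimate is that, for all large $\Lambda$, the variances $D_n=\langle|\theta_n|^2\rangle$ obey

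$$
\sum_{e^{-2\Lambda}\le\,\omega_n\le\, e^{-\Lambda}}D_n\ \lesssim\ \Lambda^{-1/2}.\tag{4}
$$

After recalling two tools, we proceed in four steps. We derive an exact identity for an auxiliary junction, Eq. (14). We deduce that this junction is localized, Eq. (19). We transfer that bound to the physical junction through Eq. (20). Finally we pass from bonds to islands by reflection positivity.

The first tool is a pair of correlation inequalities [14,15]. Take any centered Gaussian weight for the nonzero modes and uniform zero modes, and multiply by $\exp(\sum_{\rm bonds}J\int\cos\theta)$ with all $J\ge0$. Let $A$ be a real linear functional of the nonzero modes. Then $\langle A^2\rangle$ does not increase when a coupling $J$ or the Gaussian action is increased, and

$$
\langle\cos A\rangle\ge e^{-\langle A^2\rangle/2}.\tag{5}
$$

To see this, write two independent replicas as $\varphi=\alpha+\alpha'$ and $\varphi'=\alpha-\alpha'$. The Gaussian weight factorizes, and the interaction becomes $\exp[2\sum J\int\cos\theta(\alpha)\cos\theta(\alpha')]$. Expanding it shows that $O(\alpha)O(\alpha')$ has nonnegative mean for every real $O$. Monotonicity follows by differentiation, because

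$$
A(\varphi)^2-A(\varphi')^2=4A(\alpha)A(\alpha'),\qquad \cos\theta(\varphi)-\cos\theta(\varphi')=-2\sin\theta(\alpha)\sin\theta(\alpha').
$$

The Schwarz inequality for $O=\cos2A$ and $O=1$ gives $\langle\cos2A\rangle\ge\langle\cos A\rangle^4$. Hence $\langle\cos A\rangle\ge\langle\cos2^{-k}A\rangle^{4^k}$, and $k\to\infty$ gives Eq. (5). These arguments are made with finitely many modes and pass to the limit.

By monotonicity, $D_n$ can only grow if we keep a fixed square around the bond and switch off all its other Josephson couplings. This leaves a single junction. We say that a Gaussian phase has *profile* $c_n$ if its modes are independent, with $|\theta_n|^2$ of mean $c_n/n$ and $\theta_0$ uniform. The profile of the remaining junction is at most

$$
\frac{R_{\rm eff}}{\gamma+\pi\omega_n/g^2},\tag{6}
$$

where $R_{\rm eff}\le1$ is the resistance across the bond in the square of unit resistors. It tends to $1/2$ as the square grows, so we can fix a square with $R_{\rm eff}<\gamma$. This is our only use of $\gamma>1/2$.

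The second tool is the cluster expansion (Ref. [16], Theorems 2.1 and 2.2). Consider a gas with complex activity $\mu$ and pair weights $V$. Suppose that, for some bounded $\xi\ge0$, every configuration satisfies $\prod_{l<m}|V(x_l,x_m)|\le\prod_le^{\xi(x_l)}$, and that

$$
\sup_x\int|\mu|(dy)\,|V(x,y)-1|\,e^{1+2\xi(y)}\le1 .\tag{7}
$$

Then the grand partition function does not vanish. Its logarithmic derivative with respect to $\mu(x)$ is at most $e^{1+2\xi(x)}$ in modulus.

As the first step we construct the auxiliary junction. Set

$$
\ell=e^\Lambda,\qquad\kappa=\Lambda^{-7/8},\qquad\varepsilon=\Lambda^{-2}.\tag{8}
$$

The point of this choice is that $\kappa\Lambda$ is large while $\kappa^4\Lambda^3$ is small. We may assume $\beta\ge\ell$, since otherwise the sum (4) is empty. Define $q=e^{-2\pi\varepsilon/\beta}$, $p=q^\kappa$, $s=\sqrt q$, $r=\sqrt p$, and

$$
c_n=\frac{p^n-q^n}{1-q^n},\qquad b_n=\frac{\sinh(\kappa\varepsilon\omega_n/2)}{\sinh[(1-\kappa)\varepsilon\omega_n/2]}=\frac{s^n(1-p^n)}{p^n-q^n}.\tag{9}
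$$

These satisfy $(1-\kappa)p^n\le c_n\le(1-\kappa)r^n$ and $b_n\lesssim\kappa e^{-\varepsilon\omega_n/4}$. Let $C$ be the covariance with profile $c_n$, and $\mathbb E_C$ the Gaussian average.

We also introduce a gas on the time circle with a short-range repulsion $F$:

$$
F(u)=\prod_{k\in\mathbb Z}\frac{\sinh^2[\pi(u+k\beta)/\varepsilon]}{\sinh^2[\pi(u+k\beta)/\varepsilon]+\sin^2\pi\kappa},\qquad
Y[\mu]=\sum_{N\ge0}\frac1{N!}\int\prod_{l=1}^N\mu(u_l)\,du_l\prod_{l<m}F(u_l-u_m).\tag{10}
$$

The function $F$ has periods $\beta$ and $i\varepsilon$. On the real axis $0\le F\le1$ and $1-F\le4E$, where $E(u)=\sum_ke^{-|u+k\beta|/\varepsilon}$. Condition (7) with $\xi=0$ therefore gives, for $|\mu|,|\mu'|\le1$,

$$
|\ln Y[\mu]-\ln Y[\mu']|\le e\int_0^\beta|\mu-\mu'|\,du .\tag{11}
$$

The auxiliary junction has the partition function

$$
Z_2(C)=\mathbb E_C\big|Y[\varepsilon e^{i\theta}/2]\big|^2 ,
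$$

and $\langle\cdot\rangle_2$ denotes its average. It has a regularized version of the nonlocal conserved current of the sine-Gordon model [17]. The kernels we use are modeled on the screening currents of the deformed Virasoro algebra [18], but we derive all that we need directly.

We regard periodic functions of $u$ as functions of $x=e^{2\pi iu/\beta}$. For a sequence $a_n$ write $[a_n](x)=\exp\sum_{n\ge1}a_n(x^n+x^{-n})/n$, continued meromorphically, and set

$$
w=[c_n],\quad j=[-r^n]=(1-rx)(1-r/x),\quad h=[-b_nc_n],\quad\psi=[r^nb_n],\quad\tilde h=[b_n^2c_n].
$$

Equation (9) gives $c_n-r^nr^{\pm n}=-b_nc_ns^{\pm n}$. This relation and its multiple by $-b_n$ read

$$
w(x)\,j(r^{\pm1}x)=h(s^{\pm1}x),\qquad h(x)\,\psi(r^{\pm1}x)=\tilde h(s^{\pm1}x).\tag{12}
$$

Expanding $Z_2$ gives a neutral gas of positive charges $x_l$ and negative charges $y_m$ on the unit circle. Its fugacity per unit time is $z=\varepsilon w(1)^{-1/2}/2$. Unlike charges have pair weight

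$$
w(x)=\prod_{k\ge0}\frac{(1-q^{k+1}x)(1-q^{k+1}/x)}{(1-pq^kx)(1-pq^k/x)},
$$

and like charges have pair weight $v=F/w$. The poles of $F$ and $w$ at $p^{\pm1}$ cancel in $v$. Thus $v$ is analytic for $q/p<|x|<p/q$ and has a double zero at $x=1$.

Let $\sum_Q$ denote the weighted sum over configurations $\rho$ of total charge $Q$. For any function $a$ put $a_\rho(\zeta)=\prod_la(\zeta/x_l)/\prod_ma(\zeta/y_m)$. Define

$$
B(u)=\sum_{n\ne0}b_{|n|}\theta_ne^{i\omega_nu},\qquad
\Xi(u)=\frac{Y[\varepsilon F(u+i\varepsilon/2-\cdot)\,e^{-i\theta}/2]}{Y[\varepsilon e^{-i\theta}/2]}.
$$

The field $B$ is a smoothed copy of $\theta$, multiplied by about $\kappa$. By Eq. (11), $|\Xi-1|\lesssim\varepsilon^2$. Gaussian integration gives, with $y=e^{2\pi iu/\beta}$,

$$
\mathcal T(u)\equiv\big\langle\Xi(u)\,e^{iB(u)-iB(0)}\big\rangle_2=\frac{\tilde h(y)}{\tilde h(1)Z_2}\sum_{Q=0}\frac{h_\rho(y)}{h_\rho(1)}\prod_mF(sy/y_m).\tag{13}
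$$

Let $\Omega$ be the annular region formed by the points $\zeta=e^{2\pi i(u_1+iu_2)/\beta}$ with $|u_1|\le\beta/2$ and $|u_2|\le\max(\varepsilon/4,|u_1|/2)$. We claim that, for every entire $\beta$-periodic function $\chi$ and with $\varepsilon'=(1-\kappa)\varepsilon/2$,

$$
\int_0^\beta\![\chi(u-i\varepsilon')-\chi(u+i\varepsilon')]\,\mathcal T(u)\,du=\frac{1-p}{z\tilde h(1)Z_2}\oint_{\partial\Omega}\frac{d\zeta}{2\pi i\zeta}\,\chi(\zeta)\psi(\zeta)\sum_{Q=-1}\frac{j_\rho(\zeta)}{h_\rho(1)}.\tag{14}
$$

We check this at fixed particle number. First, $\psi(\zeta)=\psi_+(\zeta)\psi_+(1/\zeta)$, where

$$
\psi_+(\zeta)=\prod_{k\ge0}\frac{1-p(q/p)^{k+1/2}\zeta}{1-(q/p)^{k+1/2}\zeta},\tag{15}
$$

so $\psi$ is analytic in $\Omega$. The only poles of the integrand lie at $\zeta=r^{\pm1}y$, with $y$ a negative charge. There $d\zeta/[\zeta j(\zeta/y)]$ has residues $\pm1/(1-p)$.

Single out this charge, and now let $\rho$ be the remaining neutral configuration. The charge carries the weight $zW(y)\,du$, with

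$$
W(y)=h(y)\prod_lw(y/x_l)\prod_mv(y/y_m).
$$

The contour integral is therefore $z(1-p)^{-1}\sum_{Q=0}h_\rho(1)^{-1}\int(I_+-I_-)\,du$, where, by Eq. (12),

$$
I_\pm(y)=(\chi\psi j_\rho)(r^{\pm1}y)\,W(y)=\chi(r^{\pm1}y)\,(\tilde hh_\rho)(s^{\pm1}y)\prod_mF(y/y_m).
$$

Both functions are regular on $|y|=1$, because $v(1)=0$. Move the contour of $I_\pm$ to $|y|=s^{\mp1}$ and rescale it to the unit circle. Since $F(x/s)=F(sx)$, Eq. (13) shows that the shifted integrals give the left side of Eq. (14).

It remains to show that the poles crossed on the way cancel. They come only from $v(y/y_m)/j(r^{\pm1}y/y_m)$, at $y=p^{\mp1}y_m$, and their residues with respect to $dy/y$ are $\mp v(p)/(1-p)$. Including the weight of $y_m$, their net contribution is proportional to $I(y_m/r)-I(ry_m)$, where

$$
I(\zeta)=(\chi\psi j_\rho)(\zeta)\,W(r\zeta)\,W(\zeta/r)
$$

and $y_m$ is now also omitted from $\rho$ and $W$.

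The function $I$ is analytic for $r\le|\zeta|\le1/r$. Indeed, in $j(x)w(rx)w(x/r)$ the zeros of $j$ remove the poles of $w$. In $v(rx)v(x/r)/j(x)$ the zeros of $v$ remove the poles of $1/j$. The integral over $y_m$ thus vanishes by Cauchy's theorem, which proves Eq. (14).

In the second step we bound the right side of Eq. (14). The two components of $\partial\Omega$ are related by $\zeta\to1/\bar\zeta$, so we take $u_2>0$. Put $d_n=e^{-\omega_nu_2}\cosh(\kappa\varepsilon\omega_n/2)$. For charges $e_l=\pm1$ at times $u_l$, with total $-1$,

$$
\frac{|j_\rho(\zeta)|}{h_\rho(1)}=\frac{|\zeta|}r\,e^{-\sum_le_lU(u_l)},\qquad U(u)=\sum_{n\ge1}\frac2n\big[d_n\cos\omega_n(u-u_1)-b_nc_n\cos\omega_nu\big].
$$

Choose the linear functional $A$ with $\mathbb E_C[A\,\theta(u)]=U(u)$. Then

$$
\sum_{Q=-1}e^{-\sum_le_lU(u_l)}=e^{\mathbb E_CA^2/2}\,\mathbb E_C\big[e^{iA+i\theta_0}|Y|^2\big]\le e^{\mathbb E_CA^2/2}Z_2 ,
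$$

$$
\tfrac12\mathbb E_CA^2=\sum_{n\ge1}\frac1n\Big[\frac{d_n^2}{c_n}+b_n^2c_n-2b_nd_n\cos\omega_nu_1\Big].
$$

The last term sums to $-\ln|\psi_+(\zeta)\psi_+(\zeta/p)|$. Inserting $z$ and $\tilde h(1)$, and using $|\zeta|<r$, we obtain

$$
\frac{|\psi(\zeta)|}{z\tilde h(1)Z_2}\sum_{Q=-1}\frac{|j_\rho(\zeta)|}{h_\rho(1)}\le\frac2\varepsilon\,\Big|\frac{\psi_+(1/\zeta)}{\psi_+(\zeta/p)}\Big|\exp\sum_{n\ge1}\frac1n\Big[c_n+\frac{d_n^2}{c_n}-b_n^2c_n\Big].\tag{16}
$$

The ratio of the two $\psi_+$ is bounded. The points $1/\zeta$ and $\bar\zeta/p$ correspond to times on the segment $\mathrm{Re}\,u=-u_1$, $|\mathrm{Im}\,u|\le u_2$. For $|\mathrm{Re}\,u|\le\beta/2$ one has $|\partial_u^2\ln(1-e^{2\pi iu/\beta})|\lesssim|u|^{-2}$. On that segment Eq. (15) then gives

$$
|\partial_u\ln\psi_+|\lesssim\kappa\varepsilon\sum_{k\ge0}|u+i(2k+1)\varepsilon'|^{-2}\lesssim\kappa/u_2 .
$$

For the last inequality, compare the sum with an integral if $|u_1|\ge\varepsilon/2$. Otherwise $u_2=\varepsilon/4$, and the $k$th distance is at least $(k+1)\varepsilon/8$.

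To bound the exponent in Eq. (16) we use $c_n\le(1-\kappa)r^n$ and

$$
\frac{d_n^2}{c_n}-b_n^2c_n\le\big[1+\kappa+O(\omega_nu_2)\big]e^{-\omega_nu_2}.
$$

For $\omega_nu_2\le1$ this follows by expanding about zero frequency, where the left side equals $(1-\kappa^2)/(1-\kappa)$. For $\omega_nu_2\ge1$ it follows from $d_n^2/c_n\le2e^{-\omega_nu_2}$. The exponent is thus at most

$$
(1-\kappa)\ln(\beta/\kappa\varepsilon)+(1+\kappa)\ln(\beta/u_2)+O(1).
$$

Since $(1-p)|d\zeta/\zeta|\lesssim\kappa\varepsilon|du|/\beta^2$, all powers of $\beta$ cancel. The right side of Eq. (14) is therefore, in modulus,

$$
\lesssim\frac1\varepsilon\int_{\partial\Omega}\frac{|\chi|\,|du|}{|u_2|^{1+\kappa}}.\tag{17}
$$

Now let $f$ be the difference of two normalized Gaussians, with Fourier transform $\hat f(\omega)=e^{-\ell^2\omega^2/2}-e^{-2\ell^4\omega^2}$. Take $\chi(0)=0$ and $\chi'(u)=\sum_k(f*f)(u+k\beta)$. This $\chi$ is periodic because $\int f=0$. Gaussians still decay along lines of slope $1/2$, so $|\chi|\lesssim\min(1,|u_2|/\ell)$ on $\partial\Omega$. The bound (17) is then $\lesssim\ell^{-\kappa}/\kappa\varepsilon$.

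On the left of Eq. (14), the difference of the two $\chi$ equals $-2i\varepsilon'\chi'$, up to an error of $L^1$ norm $\lesssim\varepsilon^3/\ell^2$. Using $|\Xi-1|\lesssim\varepsilon^2$ and $\ell^{-\kappa}=\exp(-\Lambda^{1/8})$, we find

$$
\Big\langle\Big|\int_{\mathbb R}f\,e^{iB}du\Big|^2\Big\rangle_2=\int_0^\beta\chi'(u)\big\langle e^{iB(u)-iB(0)}\big\rangle_2\,du\lesssim\varepsilon^2+\frac{\ell^{-\kappa}}{\kappa\varepsilon^2}\lesssim\varepsilon^2.\tag{18}
$$

Because $\kappa$ is small, this bound can be linearized. Let $X(u)=B(u)-B(0)$. From $\int f=0$ and $|X-\sin X|\le|X|^3/6$,

$$
\Big|\int fB\Big|\le\Big|\int fe^{iB}\Big|+\frac16\int|f||X|^3 .
$$

For real $\lambda$, $\langle e^{\lambda X}\rangle_2$ equals $e^{\lambda^2\mathbb E_CX^2/2}$ times the gas average of a phase factor. Hence $X$ is sub-Gaussian with variance parameter $\mathbb E_CX^2\lesssim\kappa^2\ln(2+|u|/\varepsilon)$, and $\langle X^6\rangle_2\lesssim\kappa^6\ln^3(2+|u|/\varepsilon)$. Minkowski's inequality gives $\langle(\int fB)^2\rangle_2\lesssim\varepsilon^2+\kappa^6\Lambda^3$. With $a_n=[\hat f(\omega_n)b_n/\kappa]^2$ this reads

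$$
\sum_{n\ge1}a_n\langle|\theta_n|^2\rangle_2\lesssim\Lambda^{-1/2}.\tag{19}
$$

Note that $a_n\gtrsim1$ in the frequency window of Eq. (4).

In the third step we return to the physical junction. Let $C^-\le C$ be the covariance obtained by adding $X_2=\beta\ell^{-3}\sum_{n\ge1}a_n|\theta_n|^2$ to the Gaussian action. Since $a_n\lesssim\ell^2\omega_n$, its profile obeys $0\le1/c_n^--1/c_n\lesssim1/\ell$. With $\delta=2g^2\varepsilon$, define

$$
Z_1(C)=\mathbb E_{C+\delta E}\exp\int_0^\beta\cos\theta\,du .
$$

The added covariance $\delta E$ has profile $c_n^E=(\delta/\pi)\,\varepsilon\omega_n/(1+\varepsilon^2\omega_n^2)$.

For large $\Lambda$, the profile $c_n^-+c_n^E$ exceeds (6). If $\varepsilon\omega_n\le1$, then $c_n^-\ge1-3\kappa>R_{\rm eff}/\gamma$. If $\varepsilon\omega_n\ge1$, then $c_n^E\ge g^2/\pi\omega_n$. By monotonicity, it suffices to prove Eq. (4) for the average $\langle\cdot\rangle_1$ belonging to $Z_1(C^-)$.

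We claim that

$$
\frac{Z_1(C^-)}{Z_1(C)}\ \ge\ e^{-\beta\ell^{-4}}\,\frac{Z_2(C^-)}{Z_2(C)}.\tag{20}
$$

The proof uses two unequal replicas, in the spirit of Ref. [19]. Expand $Z_1(C^-)Z_2(C)$ in charges and fix the times $u_1,\dots,u_N$ of all the charges of both gases. The two configurations are vectors $\rho_1,\rho_2\in\{0,\pm1\}^N$ with complementary supports. They correspond bijectively to $\sigma=\rho_1+\rho_2$ and $\sigma'=\rho_1-\rho_2$ in $\{\pm1\}^N$. Both gases are neutral exactly when $\sigma$ and $\sigma'$ are.

Apart from a factor $2^{-N}/N!$, the weight is

$$
\Phi(\sigma)\Phi(\sigma')\,e^{\sigma(C-C^-)\sigma'/4}\,H\Big(\frac{\sigma-\sigma'}2\Big),\qquad H(\rho)=\varepsilon^{\sum_l|\rho_l|}\,e^{\delta\rho E\rho/2}\prod_{\text{like pairs}}F .\tag{21}
$$

Here covariances are $N\times N$ matrices evaluated at the fixed times. The factor $\Phi(\sigma)$ equals $\exp[-\sigma(C+C^-+2\delta E)\sigma/8]$ for neutral $\sigma$ and vanishes otherwise. The product $Z_1(C)Z_2(C^-)$ has the same expansion, with the sign of $C-C^-$ reversed.

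To handle crowded regions, set $N_l=\sum_mE(u_l-u_m)$ and

$$
H^*(\rho)=H(\rho)\prod_{l:\,\rho_l\ne0}e^{-(N_l-5\Lambda)_+}\le H(\rho).
$$

The Fourier series $\sum_\rho H^*(\rho)e^{i\rho\cdot\vartheta}$ is the partition function of a gas on the $2N$ states $(l,\pm)$, with at most one particle for each $l$. Its activities have modulus $\lesssim\varepsilon e^{-(N_l-5\Lambda)_+}$. Its pair weights differ from one by $\lesssim E(u_l-u_m)$, and we may take $\xi_l=\delta N_l/2$.

Since $e^{\delta N_m-(N_m-5\Lambda)_+}\lesssim\Lambda/N_m$, the left side of Eq. (7) is

$$
\lesssim\varepsilon\Lambda\,\sup_l\sum_m\frac{E(u_l-u_m)}{N_m}\lesssim\varepsilon\Lambda=\frac1\Lambda .
$$

For the second inequality, divide the circle into cells of length between $\varepsilon/2$ and $\varepsilon$. Each $N_m$ is at least $e^{-1}$ times the number of points in its cell.

The Fourier series is therefore nonzero, and stays so when all activities are scaled down to zero. It is also real, so it is positive. It follows that $H^*((\sigma-\sigma')/2)$ is a positive semidefinite kernel. By Schur's product theorem, so is its product with $\sinh[\sigma(C-C^-)\sigma'/4]$.

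We can thus lower the sum of the weights (21) twice: first by replacing $H$ with $H^*$, and then by reversing the sign of $C-C^-$. Jensen's inequality gives

$$
Z_1(C^-)Z_2(C)\ge Z_1(C)Z_2(C^-)\exp\Big[-\Big\langle\sum_l(N_l-5\Lambda)_+\Big\rangle\Big],
$$

where the average is over the two independent gases on the right.

For a cell centered at $u_c$ let $M=\sum_lE(u_l-u_c)$. The cell contains at most $2M$ points, each with $N_l\le2M$, so it contributes at most $e^{4M-5\Lambda}$ to the sum. Inserting $e^{4M}$ multiplies the fugacities by $e^{4E(u-u_c)}$. This changes the positive weight of every path $\theta$ by a bounded factor, directly for $Z_1$ and by Eq. (11) for $Z_2$. Hence $\langle e^{4M}\rangle\lesssim1$. The average in the exponent is $\lesssim\beta\varepsilon^{-1}\ell^{-5}$, which proves Eq. (20).

To use Eq. (20), let $X_1=\sum_{n\ge1}n[(c_n^-+c_n^E)^{-1}-(c_n+c_n^E)^{-1}]|\theta_n|^2$. The two ratios are

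$$
\frac{Z_1(C^-)}{Z_1(C)}=\frac1{\langle e^{X_1}\rangle_1}\prod_n\frac{c_n+c_n^E}{c_n^-+c_n^E},\qquad\frac{Z_2(C^-)}{Z_2(C)}=\langle e^{-X_2}\rangle_2\prod_n\frac{c_n}{c_n^-}.
$$

The first product does not exceed the second. Jensen's inequality and Eq. (19) then give

$$
\langle X_1\rangle_1\le\langle X_2\rangle_2+\beta\ell^{-4}\lesssim\beta\ell^{-3}\Lambda^{-1/2}.
$$

In the window of Eq. (4) we have $c_n^E\le c_n^-$, so each coefficient of $X_1$ is at least a quarter of that of $X_2$. This proves Eq. (4). Summing over $\Lambda=\Lambda_0,2\Lambda_0,4\Lambda_0,\dots$, and using the Gaussian bound (6) for $\omega_n\ge e^{-\Lambda_0}$, proves Eq. (2).

In the fourth step we pass from bonds to islands. Consider first growing arrays with free boundaries. By monotonicity, the covariance of the $\varphi_{\mathbf in}$ has a limit independent of their shape. The limit therefore has all the lattice symmetries. Its spatial Fourier transform $G_n(\mathbf k)$ satisfies

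$$
G_n(\mathbf k)\le\frac{g^2}{\pi\eta\,n\omega_n},\qquad\int\frac{d^2k}{(2\pi)^2}\,\Gamma_{\mathbf k}\,G_n(\mathbf k)=2D_n,\tag{22}
$$

with $\Gamma_{\mathbf k}=4-2\cos k_1-2\cos k_2$.

The action couples only neighboring paths, through a positive definite kernel. It is thus reflection positive across lines of sites, lines of bond midpoints and diagonals of sites [20]. We use the resulting spectral representation as in Ref. [21]. At fixed $k_2$, $G_n$ is a positive mixture of the functions $(1-\lambda^2)/(1-2\lambda\cos k_1+\lambda^2)$ with $0\le\lambda<1$. So $G_n$ decreases, and $(1-\cos k_1)G_n$ increases, with $|k_1|\le\pi$, and likewise for $k_2$. On the even sublattice, the diagonal reflections show in the same way that $G_n^+(\mathbf k)=G_n(\mathbf k)+G_n(\mathbf k+(\pi,\pi))$ decreases with $|k_1\pm k_2|\le\pi$.

On the rectangle $3\pi/8\le k_1\le\pi/2$, $|k_2|\le\pi/4$, the function $G_n$ is therefore at most the infimum of $G_n^+$ over $|k_1|+|k_2|\le\pi/8$. By Eq. (22) this is $\lesssim D_n$. The two axial monotonicities extend the bound to $k_1^2G_n\lesssim D_n$ in the whole Brillouin zone. By symmetry, $G_n(\mathbf k)\lesssim D_n/k^2$.

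For $\omega_n\le1$ we use this bound when $k\ge\omega_n$, and Eq. (22) otherwise:

$$
\langle|\varphi_{\mathbf in}|^2\rangle\lesssim D_n\ln(2/\omega_n)+\omega_n/n .
$$

The second term has a bounded sum, and by Eq. (22) so do the modes with $\omega_n\ge1$. Hence

$$
\big\langle[\varphi_{\mathbf i}(u)-\varphi_{\mathbf i}(0)]^2\big\rangle\lesssim1+\sum_{0<\omega_n\le1}\min(1,\omega_n^2u^2)\,D_n\ln\frac2{\omega_n}\lesssim\sqrt{\ln(2+|u|)}.\tag{23}
$$

In the last step, the frequencies below $u^{-2}$ contribute $\lesssim1$ by Eq. (2). Each remaining window contributes $\lesssim\Lambda^{1/2}$ by Eq. (4), and these form a geometric series ending at $\Lambda\lesssim\ln(2+|u|)$.

Periodic boundaries only add bonds, so Eq. (23) also holds for them as $L\to\infty$. With Eq. (5),

$$
\big\langle\cos[\varphi_{\mathbf i}(u)-\varphi_{\mathbf i}(0)]\big\rangle\ge e^{-K\sqrt{\ln(2+|u|)}}.\tag{24}
$$

An island thus loses memory of its phase more slowly than any power of time. We now show that this forces spatial order.

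Let $\Psi_{\mathbf i}=e^{i\varphi_{\mathbf i}}$ and $\Psi_{\mathbf k}=L^{-1}\sum_{\mathbf i}e^{-i\mathbf k\cdot\mathbf i}\Psi_{\mathbf i}$. Their Matsubara components obey

$$
\langle|\Psi_{\mathbf kn}|^2\rangle\le t\,\min\Big(\frac2{\Gamma_{\mathbf k}},\ \frac{4g^2}{\eta\,\omega_n^2}\Big).\tag{25}
$$

The first bound is the infrared bound of Ref. [20]. It applies because the Josephson action equals $(\beta/2)\sum_{\rm bonds}\sum_n|\Psi_{\mathbf in}-\Psi_{\mathbf jn}|^2$ up to a constant, and the other couplings are reflection positive.

The second bound is the $f$-sum rule. The Ohmic kernel is proportional to $\sum_k(u-u'+k\beta)^{-2}$. After $u'\to-u'$ it is a positive mixture of exponentials of $u+u'$ on $(0,\beta/2)^2$, so the action is reflection positive in time. The function $P(u)=\langle\Psi_{\mathbf k}(u)\Psi_{\mathbf k}(0)^*\rangle$ is therefore convex on $(0,\beta)$. The short-time diffusion matrix of the phases is at most $2g^2/\eta$, so $P'(\beta^-)=-P'(0^+)\le g^2/\eta$. Integrating by parts twice,

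$$
\int_0^\beta P\cos\omega_nu\,du=\frac1{\omega_n^2}\int_0^\beta(1-\cos\omega_nu)\,P''\,du\le\frac{4g^2}{\eta\,\omega_n^2}.
$$

For $n\ne0$ and $L\to\infty$, Eq. (25) gives $\langle|\Psi_{\mathbf in}|^2\rangle\lesssim t\ln(2+1/|\omega_n|)$. Average $\Psi_{\mathbf i}$ over a time $\tau\ge2$. By Eq. (24),

$$
e^{-K\sqrt{\ln(2+\tau)}}\le\sum_n\frac{\sin^2(\omega_n\tau/2)}{(\omega_n\tau/2)^2}\langle|\Psi_{\mathbf in}|^2\rangle\le\langle|\Psi_{\mathbf i0}|^2\rangle+K'\frac{\ln\tau}\tau .
$$

For one sufficiently large $\tau$, independent of $t$, this gives $\langle|\Psi_{\mathbf i0}|^2\rangle\ge m^2>0$.

The left side of Eq. (3) is at least its zero-frequency part. By Eq. (25), that part falls short of $\langle|\Psi_{\mathbf i0}|^2\rangle$ by at most

$$
\int\frac{d^2k}{(2\pi)^2}\min(1,R^2k^2)\frac{2t}{\Gamma_{\mathbf k}}\le K_0\,t\ln R .
$$

This completes the proof of Eq. (3).

The lattice entered Eqs. (2) and (4) only through the condition $\gamma>R_{\rm eff}$. For an isolated junction $R_{\rm eff}=1$. Its phase spread is therefore bounded as $t\to0$ for every $\gamma>1$ and every $g$, which is the whole localized side of the Schmid phase diagram.

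For the cubic lattice $R_{\rm eff}\to1/3$, so Eq. (2) holds for $\gamma>1/3$. Use the Gaussian bound $G_n\le1/(\gamma n\Gamma_{\mathbf k})$ for $k<k_0$, and the sum rule in Eq. (22) for $k>k_0$. This gives $\langle|\varphi_{\mathbf in}|^2\rangle\lesssim k_0/n+D_n/k_0^2$. For small fixed $k_0$, the correlation in Eq. (24) is then $\gtrsim(2+|u|)^{-1/2}$. Since $1/\Gamma_{\mathbf k}$ is now integrable, the two losses above become $\lesssim1/\tau$ and $\lesssim t$, uniformly in $R$. Cubic arrays with $\gamma>1/3$ thus have long-range order at all sufficiently low temperatures, for every $g$.

In conclusion, a square JJA with $R_{\rm S}<2R_{\rm Q}\simeq12.9\ \mathrm{k}\Omega$ has an ordered ground state at every quantum coupling. The zero-temperature superconductor-normal transition is therefore absent in this range, and $\gamma_{\rm C}\le1/2$. At low temperature, coherence extends at least to distances $\exp(m^2/2K_0t)$.

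The result has three limits. We have not proved algebraic order of the infinite two-dimensional array at $t>0$, for which Ref. [6] gives numerical evidence. The opposite inequality $\gamma_{\rm C}\ge1/2$, which would make our threshold optimal, still rests on the perturbative stability of the floating phase [7]. Finally, our lower bound on $m$ is far too small for quantitative comparison with experiment.

---

[1] A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) **149**, 374 (1983).

[2] R. Fazio and H. van der Zant, Phys. Rep. **355**, 235 (2001).

[3] A. J. Rimberg *et al.*, Phys. Rev. Lett. **78**, 2632 (1997).

[4] Y. Takahide *et al.*, Phys. Rev. Lett. **85**, 1974 (2000).

[5] S. Chakravarty, G.-L. Ingold, S. Kivelson, and A. Luther, Phys. Rev. Lett. **56**, 2303 (1986); M. P. A. Fisher, Phys. Rev. B **36**, 1917 (1987); S. Chakravarty, G.-L. Ingold, S. Kivelson, and G. Zimanyi, Phys. Rev. B **37**, 3283 (1988).

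[6] L. Capriotti, A. Cuccoli, A. Fubini, V. Tognetti, and R. Vaia, arXiv:cond-mat/0410437.

[7] S. Tewari, J. Toner, and S. Chakravarty, arXiv:cond-mat/0407308 and arXiv:cond-mat/0501219.

[8] H. Yi and C. L. Kane, arXiv:cond-mat/9602099.

[9] J. Wojtkiewicz, W. Pusz, and P. Stachura, arXiv:1507.03079, and references therein.

[10] A. Schmid, Phys. Rev. Lett. **51**, 1506 (1983); S. A. Bulgadaev, JETP Lett. **39**, 315 (1984).

[11] P. Fendley, H. Saleur, and N. P. Warner, Nucl. Phys. B **430**, 577 (1994).

[12] N. Paris, O. Bouverot-Dupuis, and C. Mora, arXiv:2611.14637.

[13] J. Fröhlich and B. Zegarlinski, J. Stat. Phys. **63**, 455 (1991); C. Garban, arXiv:2312.04536.

[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).

[15] For lattice Gaussians, the doubling inequality behind Eq. (5) appears in O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

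[16] S. Poghosyan and D. Ueltschi, J. Math. Phys. **50**, 053509 (2009).

[17] D. Bernard and A. LeClair, Commun. Math. Phys. **142**, 99 (1991); L. Mezincescu and R. I. Nepomechie, Int. J. Mod. Phys. A **13**, 2747 (1998).

[18] J. Shiraishi, H. Kubo, H. Awata, and S. Odake, Lett. Math. Phys. **38**, 33 (1996).

[19] A. Messager, S. Miracle-Solé, and C. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[20] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[21] M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021), Sec. 5.
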